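\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\mathrm{R}}
\newcommand{\estrank}{\hat{\mathrm{R}}}
\newcommand{\bor}{\mathbin{\mathsf{OR}}}
\DeclareMathOperator{\pr}{\mathsf{P}}
\DeclareMathOperator{\ex}{\mathsf{E}}

\title{A Short Proof of Full Mergeability for\\ Relative Error Streaming Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
A relative-error quantile summary estimates the rank of an item among $N$ inputs within a factor of $1\pm\eps$. It is \emph{fully mergeable} if it keeps its size and accuracy however it is assembled from summaries of parts of the input. Cormode et al.~\cite{CKLTV} constructed such a summary of size $\bigO(\eps^{-1}\log^{1.5}(\eps N)\sqrt{\ln\delta^{-1}})$, where $\delta$ is the failure probability. Domes and Vesel\'y~\cite{DV25} simplified the error analysis, at the price of a marking mechanism in the algorithm and a potential function in the space analysis.

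We prove their main theorem without either. Each level of our sketch is a buffer with one counter, and a single formula says how many items a compaction keeps. The space bound takes a few lines. The error bound follows from one counting argument in a forest and one stopped martingale. The proof is self-contained and allows arbitrary merges with no advance knowledge of $N$.

\section{Introduction}\label{intro}

The rank $\rank(y)$ of an item $y$ counts the input items that are at most $y$. A quantile summary, also called a sketch, stores a small part of the input and uses it to estimate ranks. We ask for \emph{relative error}, meaning that the estimate is off by at most $\eps\rank(y)$. We also ask for \emph{full mergeability}~\cite{ACHPWY}: the guarantees must hold for a sketch built from single items by pairwise merges in any order. Streaming is the case in which one side of every merge is a single item.

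ReqSketch of Cormode, Karnin, Liberty, Thaler, and Vesel\'y~\cite{CKLTV} meets both requirements in space $\bigO(\eps^{-1}\log^{1.5}(\eps N))$, for constant $\delta$. Its analysis under merges is difficult for two reasons. The merged sketches have unrelated histories, and since $N$ is unknown, their parameters change as they grow. Domes and Vesel\'y~\cite{DV25} handle both issues with \emph{adaptive compactors}, which record in the data structure which items pay for which compaction. Most of the work then moves to maintaining these records and to proving that they do not force the buffers to grow too much.

Here we show that no such records are needed. We go back to the counters of ReqSketch and change the rule that turns a counter into the size of a compaction. This gives a short proof of Theorem~1 of~\cite{DV25}, stated below as Theorem~\ref{main}. The theorem itself is known, and the contribution is the proof. Table~\ref{comparison} shows what is removed.

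\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Domes and Vesel\'y~\cite{DV25} & This paper\\
\midrule
State besides the buffer & capacity, section length, stack of markers & one counter\\
Kinds of compaction & standard, special, naive & one\\
Invariants & eleven & three\\
Space bound & potential function with five properties & counting discarded items\\
Error of one level & canonical markings and coin passing & counting in a forest\\
Concentration & three successive tail bounds & one tail bound\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}\label{comparison}
\end{table}

\subsubsection*{Organization of the paper}
Section~\ref{overview} explains the ideas and where they come from, and Section~\ref{related} discusses other results. Section~\ref{prelim} fixes the model and Section~\ref{description} defines the sketch. The theorem is stated and proved in Section~\ref{analysis}, and Section~\ref{conclusions} notes the limits of the approach.

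\subsection{Technical overview}\label{overview}

We use the hierarchy of \emph{compactors} of the KLL sketch~\cite{KLL}, which builds on~\cite{MRL,ACHPWY}. Level $h$ holds items of weight $2^h$. When its buffer fills up, a \emph{compaction} removes some items and promotes every second one of them to level $h+1$. From ReqSketch~\cite{CKLTV} we take three more ideas. A compaction keeps the smallest items. How many it keeps depends on the trailing ones of a binary counter. Counters are merged by bitwise OR.

Fix a query $y$ and call the items that are at most $y$ \emph{important}. Only compactions that remove an important item can change the estimate. Suppose that level $h$ performs $m_h$ such compactions, receives $R_h$ important items, and ends with $E_h$ of them. Our main lemma is the deterministic inequality
\begin{equation}\label{goal}
m_h=\bigO(R_hE_h/k^2),\qquad\text{where } k=\Theta\bigl(\eps^{-1}\sqrt{\ln\delta^{-1}}\bigr).
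\end{equation}
This target is taken from the final variance calculation of~\cite{DV25}. So is the principle that a buffer of size $C$ should be cut in steps of about $k^2/C$ items.

We implement this principle by fixing the possible cut positions once and for all, at $k\sqrt1,k\sqrt2,k\sqrt3,\dots$ Near position $C$, these are $\Theta(k^2/C)$ apart. Each compaction derives an integer \emph{label} $j$ from the counter and keeps about $k\sqrt j$ items. Labels have the order of the logarithm of the counter, so buffers grow by themselves and nothing is ever reset.

Along any chain of merges, two equal labels are separated by a smaller one. The corresponding property of the binary counter drives the streaming analysis in~\cite{CKLTV}, and it is a version of the condition that defines node rankings of trees~\cite{IRV}. We use it as follows. The $m_h$ compactions form a forest inside the merge tree. A node of this forest with exactly one child has a different label from that child, so many important items arrive or leave between the two. A node with no child has received many important items too. Nodes with several children need no analysis, because they make up less than half of any forest. This proves~\eqref{goal}.

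By~\eqref{goal}, the variance accumulated over all levels is $\bigO\bigl(k^{-2}\sum_h(2^hR_h)(2^hE_h)\bigr)$. In~\cite{DV25}, each of the two factors in the sum is controlled by its own probabilistic lemma. We instead reveal the random choices level by level and stop when the error first exceeds $\eps\rank(y)$. Before that moment, both $2^hR_h$ and $\sum_h2^hE_h$ are automatically at most $2\rank(y)$. The standard exponential-moment argument of Hoeffding and Azuma~\cite{Hoe,Azu} then finishes the proof.

\subsection{Related work}\label{related}

For additive error $\eps N$ and constant $\delta$, the KLL sketch~\cite{KLL} needs only $\bigO(\eps^{-1})$ space. Relative error requires $\Omega(\eps^{-1}\log(\eps N))$ space; see~\cite{CKLTV}. Gribelyuk, Sawettamalya, Wu, and Yu~\cite{GSWY} came close to this bound for streams, without a merge operation.

In a later paper, Domes and Vesel\'y~\cite{DV26} obtain full mergeability in space
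\[
\bigO\bigl(\eps^{-1}\log(\eps N)\cdot\log\log\delta^{-1}\cdot(\log\eps^{-1}+\log\log(\eps N)+\log\log\delta^{-1})\bigr).
\]
This has a better dependence on $N$ and $\delta$ than Theorem~\ref{main}, and an extra logarithmic factor in $\eps^{-1}$. Their sketch combines adaptive compactors with a strategy for allocating space, and its size is again bounded by a potential function. They also identify and repair a subtle issue in the probabilistic analysis of~\cite{CKLTV}. We use no lemma from any of these papers.

\section{Preliminaries}\label{prelim}

We work with the following model and notation.
\begin{itemize}
\item The input is a multiset of $N$ items from a totally ordered universe $\mathcal U$. Unions are multiset unions, and sorting breaks ties by any fixed rule.
\item We write $\rank(y)$ for the number of input items $x\le y$, and $\estrank(y)$ for its estimate.
\item The \emph{merge tree} is an arbitrary rooted binary tree with one input item at each leaf. Each internal node merges the sketches of its two children, and the root yields the final sketch. As usual, the input and the tree do not depend on the random choices. The algorithm knows neither the tree nor $N$ in advance.
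\item Space is measured in words, each holding an item or an integer of $\bigO(\log N)$ bits.
\item To cover small inputs, $\log x$ stands for $\log_2\max(2,x)$. Bit positions are numbered from $0$, starting at the least significant bit.
\end{itemize}

\section{Description of the Algorithm}\label{description}

\subsubsection*{Basic sketch design}
Given $0<\eps\le1$ and $0<\delta\le1/2$, all sketches share the parameter
\[
k=\Bigl\lceil 14\,\eps^{-1}\sqrt{\ln(2/\delta)}\,\Bigr\rceil .
\]
A sketch has one compactor on each of its levels $h=0,1,\dots$ The compactor consists of a multiset $B_h$ of items, the \emph{buffer}, and an integer $P_h\ge0$, the \emph{counter}. A level that has not received any item is not stored, and is treated as having $B_h=\emptyset$ and $P_h=0$. The sketch of a single item $x$ has $B_0=\{x\}$ and $P_0=0$. A rank query is answered by
\[
\estrank(y)=\sum_h 2^h\cdot\bigl|\{x\in B_h: x\le y\}\bigr| .
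\]

\subsubsection*{Merging two sketches and stream updates}
For a counter value $P$, define
\begin{align*}
Z(P)&=\text{the position of the lowest zero bit of $P$, that is, its number of trailing ones},\\
L(P)&=\text{the least $L\in\{1,4,16,64,\dots\}$ such that $P<2^L$},\\
j(P)&=2L(P)-Z(P).
\end{align*}
Algorithm~\ref{merge} is the entire merge operation. A stream update is a merge with a single-item sketch.

\begin{algorithm}[ht]
\caption{Merging sketches $(B'_h,P'_h)_h$ and $(B''_h,P''_h)_h$}\label{merge}
\begin{algorithmic}[1]
\State $O\gets\emptyset$ \Comment{items promoted from the level below}
\For{$h=0,1,\dots$, as long as $B'_h\cup B''_h\cup O\ne\emptyset$}
  \State $B_h\gets B'_h\cup B''_h\cup O$;\quad $P_h\gets P'_h\bor P''_h$;\quad $O\gets\emptyset$
  \If{$|B_h|\ge4k\sqrt{L(P_h)}$} \Comment{the compactor is \emph{full}}
    \State $b\gets$ the least integer such that $b\ge k\sqrt{j(P_h)}$ and $|B_h|-b$ is even \label{first}
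    \State sort $B_h$ increasingly and remove all but its first $b$ items
    \State $O\gets$ the odd-indexed or the even-indexed removed items, by a fresh fair coin
    \State $P_h\gets P_h+1$ \label{last}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The size of the compaction}\label{size}

Lines~\ref{first}--\ref{last} form a \emph{compaction}. It \emph{keeps} $b$ items, \emph{promotes} half of the others, and \emph{discards} the rest. Its values $Z$, $L$ and $j$ are those computed before the increment, and $j$ is its \emph{label}. For example, on a stream the labels of one level run
\[
\underbrace{2,1}_{L=1},\ \underbrace{8,6,8,7,8,5,8,7,8,6,8,7,8,4}_{L=4},\ \underbrace{32,31,32,30,\dots}_{L=16}
\]
A merge performs at most one compaction per level. When the level is fixed, we therefore identify a compaction with its node $v$ of the merge tree and write $Z_v,L_v,j_v,b_v$. Three invariants follow directly from the definitions.

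\begin{enumerate}[label=(I\arabic*)]
\item\label{range} \textbf{\boldmath We have $L\le j\le2L$, and $j$ determines both $L$ and $Z$.} Indeed, $P<2^L$ gives $0\le Z\le L$, and the intervals $[L,2L]$ are disjoint for distinct powers of four.

\item\label{kept} \textbf{\boldmath We have $k\sqrt L\le k\sqrt j\le b<k\sqrt j+2\le2k\sqrt L$,} by~\ref{range} and $k\ge4$. Hence a compaction removes at least half of the buffer, promotes at least $k$ items, and discards at least $k$ items. No compactor is full after a merge.

\item\label{monotone} \textbf{\boldmath On each level, $P$ and $L(P)$ never decrease on the way to the root,} since $P$ changes only by an OR or an increment.
\end{enumerate}

We need one more property of the labels.

\begin{obs}[Equal labels are separated]\label{separated}
Let $u$ and $v$ be compactions on the same level, with $v$ a proper ancestor of $u$. If $j_u=j_v$, then some compaction $w$ on that level, strictly between them on the path from $u$ to $v$, has $j_w<j_u$.
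\end{obs}

\begin{proof}
By~\ref{range}, $u$ and $v$ have the same $L$ and the same $Z$. Bit $Z$ of the counter is $1$ just after the increment at $u$, and it is $0$ just before the increment at $v$. An OR never clears a bit, so the increment of some compaction $w$ in between clears it. An increment clears only the trailing ones, so $Z_w>Z$. By~\ref{monotone} we have $L_w=L$, and thus $j_w<j_u$.
\end{proof}

\section{Analysis}\label{analysis}

The main theorem follows from the space bound (Lemma~\ref{space}) and the error bound (Lemma~\ref{error}).

\begin{thm}\label{main}
Let $0<\eps\le1$ and $0<\delta\le1/2$. The sketch of Section~\ref{description} is a randomized, comparison-based, fully mergeable streaming summary with the following guarantee. For every input of $N$ items, every merge tree, and every $y\in\mathcal U$,
\[
\pr\Bigl[\,\bigl|\estrank(y)-\rank(y)\bigr|>\eps\rank(y)\Bigr]<\delta .
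\]
For every outcome of the coins, its size is $\bigO\bigl(\log^{1.5}(\eps N)\cdot\eps^{-1}\sqrt{\ln\delta^{-1}}\bigr)$.
\end{thm}

\begin{rem}
Theorem~1 of~\cite{DV25} assumes $\delta<1/8$ and has $\eps^{-1}\sqrt{\ln\delta^{-1}}+\ln\delta^{-1}$ as the second factor of the size, so it is implied by the statement above. The form without the additive term is that of~\cite{CKLTV}.
\end{rem}

\subsection{The space bound}

\begin{lemma}[The space bound]\label{space}
No item reaches level $H=1+\lfloor\log(N/k)\rfloor$, and after any merge every buffer has fewer than $C=8k\sqrt{\log(N/k)}$ items. The sketch therefore occupies $\bigO(k\log^{1.5}(\eps N))$ words.
\end{lemma}

\begin{proof}
Over the whole merge tree, each level promotes at most half of the items it receives, so level $h$ receives at most $N/2^h$ items. By~\ref{kept}, a level $h\ge1$ that receives any item receives at least $k$ of them. Such a level has $h\le\log(N/k)$.

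Since $P'\bor P''\le P'+P''$, a counter is at most the number of compactions performed on its level in the subtree of its node. Each compaction discards at least $k$ items, so $P\le N/k$. Either $L(P)=1$ or, by minimality, $2^{L(P)/4}\le P$. In both cases $L(P)\le4\log(N/k)$, so a compactor that is not full has fewer than $C$ items. Finally, each counter fits in a word and $N/k\le\eps N$.
\end{proof}

\begin{rem}[Working memory and time]
During a merge, a buffer has at most $2C+4C/2=4C$ items, by induction on the level. A stream update can stop at the first level that is not full, and a compaction discards at least a quarter of the items it sorts. The amortized update time is thus $\bigO(\log C)$.
\end{rem}

\subsection{The error bound}

Fix the input, the merge tree, and the query $y$. An item \emph{arrives} on level $0$ at its leaf, and it arrives on level $h+1$ at the node where it is promoted from level $h$.

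\begin{defn}[Important items and compactions]
An item $x$ is \emph{important} if $x\le y$. A compaction is \emph{important} if it removes at least one important item. For each level $h$, let
\begin{itemize}[nosep]
\item $R_h$ be the number of important items that arrive on level $h$, over the whole merge tree,
\item $m_h$ be the number of important compactions on level $h$, over the whole merge tree,
\item $E_h$ be the number of important items in the buffer $B_h$ of the final sketch.
\end{itemize}
\end{defn}

A compaction keeps the smallest items, so \emph{all $b_v$ items kept by an important compaction $v$ are important.} The next lemma holds for every outcome of the coins.

\begin{lemma}[Number of important compactions]\label{count}
For every level $h$, we have $m_h\le24\,R_hE_h/k^2$.
\end{lemma}

\begin{proof}
All compactions in this proof are on level $h$. Assume $m_h>0$, and let $\Lambda$ be the largest value of $L_v$ among the important compactions $v$. A compaction attaining this maximum keeps at least $k\sqrt\Lambda$ important items. By~\ref{kept} and~\ref{monotone}, every compaction on its path to the root keeps at least $k\sqrt\Lambda$ smallest items as well. Hence $E_h\ge k\sqrt\Lambda$, and it suffices to show that
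\begin{equation}\label{reduced}
m_h\le\frac{4R_h}{K},\qquad\text{where } K=\frac{k}{6\sqrt\Lambda}.
\end{equation}

An item is removed from level $h$ at most once, so $m_h\le R_h$. This settles the case $K\le2$, and we assume $K>2$. Then different labels give well separated sizes: by~\ref{kept}, any two compactions with $j_w<j_u\le2\Lambda$ satisfy
\begin{equation}\label{gap}
b_u-b_w\;>\;k\bigl(\sqrt{j_u}-\sqrt{j_w}\bigr)-2\;\ge\;\frac{k}{2\sqrt{2\Lambda}}-2\;\ge\;2K-2\;>\;K .
\end{equation}
By~\ref{range}, all important compactions have labels at most $2\Lambda$.

Arrange the important compactions in a forest $F$, in which the parent of a node is its nearest important proper ancestor in the merge tree. Assign each of the $R_h$ important items to the first important compaction on the path from its node of arrival (inclusive) to the root, if there is one. For $v\in F$, let $a_v$ be the number of items assigned to $v$, and let $d_v$ be the number of important items that $v$ removes. Then $\sum_v a_v\le R_h$ and $\sum_v d_v\le R_h$. Only nodes of $F$ remove important items, so counting the important items in the buffer just before compaction $v$ gives
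\begin{equation}\label{balance}
b_v+d_v\;=\;a_v+\sum_{u\text{ child of }v\text{ in }F}b_u .
\end{equation}
We claim that $a_v+d_v\ge K$ whenever $v$ has at most one child in $F$.
\begin{itemize}
\item If $v$ has no child, then $a_v\ge b_v\ge k\ge K$ by~\eqref{balance}.
\item Let $v$ have exactly one child $u$, so that no compaction strictly between $u$ and $v$ is important. Suppose that $j_u=j_v$. Observation~\ref{separated} gives a compaction $w$ between them with $j_w<j_u$, and then $b_w<b_u$ by~\eqref{gap}. All $b_u$ important items kept by $u$ reach $w$, so $w$ removes one of them, a contradiction. Hence $j_u\ne j_v$, and \eqref{balance} and~\eqref{gap} give
\[
a_v+d_v\ge|a_v-d_v|=|b_v-b_u|\ge K .
\]
\end{itemize}
The forest has $m_h$ nodes and fewer than $m_h$ edges, so at least $m_h/2$ of its nodes have at most one child. Summing the claim over these nodes gives $Km_h/2\le2R_h$, which is~\eqref{reduced}.
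\end{proof}

It remains to add up the errors of the levels. The number $m_h$ depends on the coins of the lower levels, so we reveal the coins one level at a time.

\begin{lemma}[The error bound]\label{error}
We have $\pr\bigl[|\estrank(y)-\rank(y)|>\eps\rank(y)\bigr]\le2\exp(-\eps^2k^2/192)<\delta$.
\end{lemma}

\begin{proof}
Write $R=\rank(y)$. If $R=0$, the estimate is exact, so let $R>0$. With $H$ from Lemma~\ref{space}, define for $0\le h\le H$
\[
X_h=2^hR_h+\sum_{g<h}2^gE_g .
\]
Then $X_0=R$, and $X_H=\estrank(y)$ because $R_H=0$.

\emph{One level.}
Let $\mathcal F_h$ denote the coins of all levels below $h$, over the whole merge tree. They determine which items arrive on level $h$ at each node. The coins of level $h$ affect neither its buffers nor its counters, since they only select which of the removed items are promoted. Thus $\mathcal F_h$ determines $X_0,\dots,X_h$, the number $m_h$, and the items removed by every compaction on level $h$.

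Suppose that a level-$h$ compaction $v$ removes $d_v$ important items and promotes $p_v$ of them. These $d_v$ items come first among the removed items. So $2p_v-d_v$ is $0$ if $d_v$ is even, and it is $+1$ or $-1$ according to the coin of $v$ if $d_v$ is odd. Since $\sum_vp_v=R_{h+1}$ and $\sum_vd_v=R_h-E_h$, we get
\[
X_{h+1}-X_h=2^h\bigl(2R_{h+1}-R_h+E_h\bigr)=2^h\sum_v(2p_v-d_v).
\]
Given $\mathcal F_h$, this is $2^h$ times a sum of at most $m_h$ independent uniform signs. As $\cosh t\le e^{t^2/2}$, for every real $\lambda$ we have
\begin{equation}\label{mgf}
\ex\bigl[e^{\lambda(X_{h+1}-X_h)}\bigm|\mathcal F_h\bigr]\le\exp\bigl(\lambda^24^hm_h/2\bigr).
\end{equation}

\emph{Stopping.}
Let $\tau$ be the first $h$ with $|X_h-R|>\eps R$, or $\tau=H$ if there is none. Note that $\tau\ge1$. If the estimate errs by more than $\eps R$, then $|X_\tau-R|>\eps R$, so we bound the probability of the latter event.

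For $h<\tau$ we have $2^hR_h\le X_h\le2R$. Since $E_{\tau-1}\le R_{\tau-1}$, we also have $\sum_{h<\tau}2^hE_h\le X_{\tau-1}\le2R$. Lemma~\ref{count} now gives, for every outcome of the coins,
\begin{equation}\label{variance}
\sum_{h<\tau}4^hm_h\;\le\;\frac{24}{k^2}\sum_{h<\tau}(2^hR_h)(2^hE_h)\;\le\;\frac{96R^2}{k^2}\;=:\;\sigma^2 .
\end{equation}

\emph{The tail bound.}
For $0\le h<H$, let $W_h=\exp\bigl(\lambda(X_{h+1}-X_h)-\lambda^24^hm_h/2\bigr)$ if $h<\tau$, and $W_h=1$ otherwise. The event $h<\tau$ and the values $W_0,\dots,W_{h-1}$ are determined by $\mathcal F_h$. So \eqref{mgf} gives $\ex[W_h\mid\mathcal F_h]\le1$, and by induction $\ex[W_0\cdots W_{H-1}]\le1$. By~\eqref{variance}, this product is at least $\exp(\lambda(X_\tau-R)-\lambda^2\sigma^2/2)$. Therefore
\[
\ex\bigl[e^{\lambda(X_\tau-R)}\bigr]\le e^{\lambda^2\sigma^2/2}.
\]
Markov's inequality with $\lambda=\pm\eps R/\sigma^2$ yields
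\[
\pr\bigl[|X_\tau-R|>\eps R\bigr]\le2\exp\Bigl(-\frac{\eps^2R^2}{2\sigma^2}\Bigr)=2\exp\Bigl(-\frac{\eps^2k^2}{192}\Bigr).
\]
This is less than $\delta$, because $\eps^2k^2\ge196\ln(2/\delta)$.
\end{proof}

Algorithm~\ref{merge} and the query procedure access items only through comparisons, and $k=\bigO(\eps^{-1}\sqrt{\ln\delta^{-1}})$ for $\delta\le1/2$. Lemmas~\ref{space} and~\ref{error} thus prove Theorem~\ref{main}.

\section{Conclusions}\label{conclusions}

One counter per level and cuts at the positions $k\sqrt j$ suffice for a short proof of full mergeability in space $\bigO(\eps^{-1}\log^{1.5}(\eps N)\sqrt{\ln\delta^{-1}})$. The branching of the merge tree costs only the factor of two at the end of the proof of Lemma~\ref{count}. We have not tried to optimize the constants.

The buffer sizes of our sketch do not depend on the values of the items. We therefore do not recover the improved bound of~\cite{DV25} for reverse-sorted inputs, and we do not claim its bound for approximately balanced merge trees. Both are separate from the main theorem of that paper. The near-optimal bound of~\cite{DV26} also exploits adaptivity to the input, and we leave open whether it has a proof as short as the one given here.

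\end{document}
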